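# Hurwitz numbers of finite Coxeter groups in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove one formula that counts the reflection factorizations of every element of every finite Coxeter group, in every genus. It writes the count as a Gaussian integral over an analogue of the space of metric graphs of genus $g$, and it also gives the size of each Hurwitz orbit. We evaluate the integral algebraically, using explicit polynomials that depend only on the genus and the rank. In genus zero we treat all complex reflection groups. The proofs use no classification, characters or computer calculation.

## 1. Introduction

Let $W$ be a finite reflection group of rank $n$ acting on an $n$-dimensional space $V$, and let $T$ be its set of reflections. Fix $w\in W$ and put $k=\operatorname{codim}V^w$. A factorization $w=r_1\cdots r_m$ with $r_i\in T$ is *full* if its factors generate $W$. Its *genus* $g$ is defined by
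$$m=2n-k+2g.$$
Let $H_g(w)$ be the number of full factorizations of genus $g$. For the symmetric group these are the classical Hurwitz numbers.

The braid group acts on factorizations by the Hurwitz moves
$$\sigma_i:(r_i,r_{i+1})\mapsto(r_ir_{i+1}r_i^{-1},\,r_i).$$
These preserve the product and the generated subgroup. Every factorization is full in the subgroup it generates, so restricting to full ones loses nothing.

### Previous results

The ELSV formula [ELSV] expresses the classical Hurwitz numbers, in every genus, as integrals over $\overline{\mathcal M}_{g,\ell}$. Polak and Ross [PR] reduced connected counts in $G(r,s,n)$ to the symmetric group and deduced their polynomiality. They asked for a uniform polynomial structure, and for an interpretation on moduli spaces, that would include the exceptional groups. Douvropoulos, Lewis and Morales [DLM1] gave a similar reduction for full factorizations. They treated exceptional groups individually, using character tables and Möbius inversion.

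The best uniform formulas cover two cases.

* **Coxeter elements, every genus.** This is the formula of Chapuy and Stump [CS], with uniform derivations by Michel [Mi] for Weyl groups and by Douvropoulos [Do]. The latter also gives structural results for regular elements.
* **Genus zero.** The main theorem of [DLM3] counts minimal full factorizations of parabolic quasi-Coxeter elements in well-generated groups. Its proof is case by case and uses large computer calculations.

To my knowledge, no uniform formula of this kind was known for general elements in positive genus, even for $H_1(1)$.

Lewis and Reiner [LR] showed that, in a finite Coxeter group, every Hurwitz orbit contains a reduced factorization padded with equal pairs. Lewis's conjectural classification of the orbits has been proved in types $A$, $B$, $D$; see [We] for this and earlier cases. We use neither result.

### New results

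In Theorems A and B, $W$ is real. Choose a root $\alpha_r$ for each $r\in T$, with $(\alpha_r,\alpha_r)=2$. We identify a vector $\beta$ with the linear form $\beta(x)=(\beta,x)$, and extend the inner product bilinearly to $V_{\mathbb C}$.

Write $\Gamma(\cdot)$ for the Gram determinant of a list of vectors, or of the roots of a list of reflections. Let $\Delta(w)$ be the product of the nonzero eigenvalues of $1-w$.

Put $j=n-k+g$, so that $m=k+2j$. A *skeleton* of genus $g$ for $w$ is a list of $n+g$ reflections
$$(\mathbf a;\mathbf b)=(a_1,\dots,a_k;\,b_1,\dots,b_j)$$
that generates $W$ and satisfies $a_1\cdots a_k=w$. Let $\mathrm{Sk}_g(w)$ be the set of these lists. For a Hurwitz orbit $\mathcal O$, let $\mathrm{Sk}(\mathcal O)$ consist of those for which
$$(a_1,\dots,a_k,\,b_1,b_1^{-1},\dots,b_j,b_j^{-1})\in\mathcal O .$$

For vectors $\beta_1,\dots,\beta_N$ in an open half-space, set
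$$I(\beta_1,\dots,\beta_N)=\int_{\mathbb R_{>0}^N}s_1\cdots s_N\,e^{-\frac12|s_1\beta_1+\dots+s_N\beta_N|^2}\,ds .$$
For arbitrary nonzero vectors, let $\omega(\beta_1,\dots,\beta_N)$ be the expectation of $I(\epsilon_1\beta_1,\dots,\epsilon_N\beta_N)$, where $\epsilon_i=\operatorname{sgn}\beta_i(\xi)$ and $\xi$ is a standard Gaussian vector. This positive weight makes no reference to a group. We apply $I$ and $\omega$ to reflections through their roots.

**Theorem A.** *Let $W$ be a finite Coxeter group, $w\in W$, and $g\ge0$ an integer.*

*(i) Every Hurwitz orbit $\mathcal O$ of full genus-$g$ factorizations of $w$ has size*
$$|\mathcal O|=\frac{m!\,\Delta(w)}{k!\,j!}\sum_{(\mathbf a;\mathbf b)\in\mathrm{Sk}(\mathcal O)}\omega(\mathbf a,\mathbf b).$$
*The same expression, summed over $\mathrm{Sk}_g(w)$, equals $H_g(w)$.*

*(ii) Let $C$ be the conjugacy class of $w$, and take the $\alpha_r$ in a fixed positive system. Then*
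$$H_g(w)=\frac{m!\,\Delta(w)}{|C|\,k!\,j!}\sum_{u\in C}\ \sum_{(\mathbf a;\mathbf b)\in\mathrm{Sk}_g(u)}I(\mathbf a,\mathbf b).$$

*(iii) Let $f_m(w)$ count all factorizations of $w$ into $m$ reflections. For every $\xi\in V$ off the reflecting hyperplanes and every $t\in\mathbb C$,*
$$\sum_{m\ge0}f_m(w)\frac{t^m}{m!}=\frac{(-t)^k\Delta(w)}{|C|\,k!}\sum_{a_1\cdots a_k\in C}\int_{V+\mathrm i\xi}\frac{\exp\big(-\frac12(x,x)-t^2\sum_{r\in T}\alpha_r(x)^{-2}\big)}{\alpha_{a_1}(x)^2\cdots\alpha_{a_k}(x)^2}\,\frac{dx}{(2\pi)^{n/2}} .$$

The sum in (ii) is an integral over the space $\bigsqcup_{u\in C}\mathrm{Sk}_g(u)\times\mathbb R_{>0}^{n+g}$. For the symmetric group, its points are the connected labelled metric graphs of first Betti number $g$ with a marked spanning forest, whose component sizes are the cycle lengths of $w$. In this sense (ii) is a formula of ELSV type for all finite Coxeter groups. The exponent in (iii) is minus the Calogero–Moser potential of $W$.

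The weights can be evaluated algebraically. Let $F=(L_1\subset\dots\subset L_n=V)$ be a complete flag. Choose orthonormal coordinates with $L_p=\{z_{p+1}=\dots=z_n=0\}$. Write $\mathrm{CT}_F$ for the constant term of the Laurent expansion in the region $|z_1|\gg\dots\gg|z_n|$. Let $\Sigma_n=\{1\ge\lambda_1\ge\dots\ge\lambda_n\ge0\}$, and define
$$Q_{g,n}(u_1,\dots,u_n)=\frac{u_1\cdots u_n}{2^g\,g!}\int_{\Sigma_n}\Big(\sum_{i=1}^n(1-\lambda_i^2)u_i\Big)^g d\lambda\ \in\ \mathbb Q[u_1,\dots,u_n].$$

**Theorem B.** *If nonzero vectors $\beta_1,\dots,\beta_{n+g}$ span $V$, then*
$$\omega(\beta_1,\dots,\beta_{n+g})=\sum_F\mathrm{CT}_F\,\frac{Q_{g,n}(z_1^2,\dots,z_n^2)}{\beta_1^2\cdots\beta_{n+g}^2}.$$
*Only flags of intersections of the hyperplanes $\beta_i^\perp$ contribute. For $g=0$ the value is $1/\Gamma(\beta_1,\dots,\beta_n)$.*

For complex groups, keep the same definitions of genus and skeleton, and use Hermitian Gram determinants of roots of squared length $2$.

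**Theorem C.** *Let $W$ be any finite complex reflection group, and $\mathcal O$ a Hurwitz orbit of full factorizations of genus zero. Then*
$$|\mathcal O|=\frac{m!}{k!\,(n-k)!}\sum_{(\mathbf a;\mathbf b)\in\mathrm{Sk}(\mathcal O)}\frac{\Gamma(\mathbf a)}{\Gamma(\mathbf a,\mathbf b)} .$$

Theorem C is an orbit-by-orbit form of the main theorem of [DLM3], with a case-free proof.

**Scope.** As in [DLM3], the reduced factorizations of $w$ are an input to the formulas. Our moduli space is a union of cones rather than an algebraic variety. We make no claim of polynomiality in cycle lengths, which has no direct meaning for an exceptional group.

For non-real groups we obtain only genus zero, and Theorem A cannot extend to them verbatim. For example, the scalar $\mathrm i\in G(4,2,2)$ is a product of three reflections but not of two, so it has no skeleton.

**Method.** We make the substitution $x\mapsto x+t\sum_r r\,\alpha_r/\alpha_r(x)$ in a Gaussian integral, although its coefficients lie in a noncommutative algebra. Its Jacobian produces the reduced factorizations, and its squared length produces the equal pairs. Two known ideas lie behind this: Dunkl's identities [Du], and the Gallavotti–Marchioro evaluation of the Calogero–Moser integral on the real contour in type $A$ [GM].

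## 2. A Gaussian functional

Let $\mathcal K$ be the ring of rational functions on $V_{\mathbb C}$ whose denominators are products of real linear forms. For $f\in\mathcal K$ and $\xi\in V$ off its polar hyperplanes, put
$$E_\xi f=(2\pi)^{-n/2}\int_{V+\mathrm i\xi}f(x)\,e^{-(x,x)/2}\,dx .$$
On the contour, $|\beta(x)|\ge|\beta(\xi)|$ for every real $\beta$. So the integral converges, and total derivatives integrate to zero. Differentiating in $\xi$ shows that $E_\xi f$ depends only on the chamber of $\xi$.

Let $Ef$ be the expectation of $E_\xi f$ for a standard Gaussian $\xi$. The following properties are immediate.

* **(E1)** $E1=1$, and $E(\partial_vf)=E\big((v,x)f\big)$ for $v\in V$.
* **(E2)** $E$ is $O(V)$-invariant. If $f$ factors through the orthogonal projection onto a subspace, then $Ef$ can be computed in that subspace.
* **(E3)** If $f$ is $W$-invariant and has poles only on reflecting hyperplanes, then $Ef=E_\xi f$. This holds because $W$ is transitive on chambers.

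For $\operatorname{Im}z>0$ we have
$$z^{-1}=-\mathrm i\int_0^\infty e^{\mathrm isz}\,ds,\qquad z^{-2}=-\int_0^\infty s\,e^{\mathrm isz}\,ds. \tag{1}$$
The Gaussian integral of $e^{\mathrm i(v,x)}$ over $V+\mathrm i\xi$ is $e^{-|v|^2/2}$. Fubini's theorem therefore gives
$$(-1)^NE_\xi\prod_{i=1}^N\beta_i^{-2}=I(\epsilon_1\beta_1,\dots,\epsilon_N\beta_N),\qquad(-1)^NE\prod_{i=1}^N\beta_i^{-2}=\omega(\beta_1,\dots,\beta_N), \tag{2}$$
where $\epsilon_i=\operatorname{sgn}\beta_i(\xi)$.

## 3. Proof of Theorem A

### 3.1 The algebra of Hurwitz orbits

Let $A$ be the algebra with generators $e_r$, for $r\in T$, and relations $e_re_s=e_{rsr}e_r$, completed with respect to degree. Its degree-$m$ part has a basis $e_{\mathcal O}$ indexed by the Hurwitz orbits in $T^m$. All integrals of $A$-valued functions are taken degree by degree.

The group $W$ acts on $A$ by $u(e_r)=e_{uru^{-1}}$, and $e_ra=r(a)e_r$ for every $a\in A$. Hence each $e_r^2$ is central, and so is $R=\sum_re_r$. Moreover,
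$$R^m=\sum_{\mathcal O\subset T^m}|\mathcal O|\,e_{\mathcal O}.$$

Let $\operatorname{av}:A\to A^W$ be averaging over $W$. Since $e_ra=r(ae_r)$, we have
$$\operatorname{av}(ab)=\operatorname{av}(ba)\qquad(a,b\in A). \tag{3}$$

In orthonormal coordinates $x_1,\dots,x_n$, write $\alpha_r(x)=\sum_i\alpha_{r,i}x_i$ and define
$$\Omega_i(x)=\sum_{r\in T}\frac{\alpha_{r,i}}{\alpha_r(x)}\,e_r,\qquad U(x)=\sum_{r\in T}\frac{e_r^2}{\alpha_r(x)^2}.$$
The next lemma lifts Dunkl's identities from the group algebra to $A$.

**Lemma 1.** *We have $[\Omega_i,\Omega_l]=0$, $\ \sum_ix_i\Omega_i=R$, and $\sum_i\Omega_i^2=2U$.*

*Proof.* The second identity is clear. The terms $e_re_s$ with $r=s$ contribute $0$ to the first and $2U$ to the third. We show that the other terms cancel within each Hurwitz orbit.

An orbit of pairs of distinct reflections has the form $\{(r_p,r_{p+1}):p\in\mathbb Z/M\}$. Up to sign, the roots $\alpha_p$ of the $r_p$ lie in a plane at angles $\vartheta_p=\vartheta_0+p\varphi$, where $\sin\varphi\ne0$ and $M\varphi\in\pi\mathbb Z$. The signs of the roots do not affect $\Omega_i$.

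Both $\alpha_p\wedge\alpha_{p+1}$ and $(\alpha_p,\alpha_{p+1})$ are independent of $p$. It therefore suffices to prove
$$\sum_{p=0}^{M-1}\frac1{\alpha_p(x)\alpha_{p+1}(x)}=0 .$$
Take $x$ real and generic, and measure angles from its projection to the plane. The sum is then proportional to
$$\sum_{p=0}^{M-1}\frac{\sin\varphi}{\cos\vartheta_p\cos\vartheta_{p+1}}=\sum_{p=0}^{M-1}(\tan\vartheta_{p+1}-\tan\vartheta_p)=0.\qquad\square$$

Thus the elements $y_i(x,t)=x_i+t\,\Omega_i(x)$ commute at each point $(x,t)$, and
$$q:=\tfrac12\sum_iy_i^2=\tfrac12(x,x)+tR+t^2U(x) \tag{4}$$
is central.

### 3.2 A noncommutative change of variables

Derivatives of the $y_i$ need not commute with the $y_i$ or with each other. The following lemma shows that this does not matter under a trace.

As in the Mathai–Quillen formalism [MQ], adjoin odd variables $\eta_1,\dots,\eta_n$ with $d\eta_i=0$. They anticommute with each other and with $dx_1,\dots,dx_n,dt$, and they commute with $A$. Put
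$$Y=\sum_iy_i\eta_i,\qquad P=dY=\sum_idy_i\,\eta_i,$$
where $d$ is the differential in $(x,t)$. Then $Y$ is odd and $P$ is even.

A linear map $\tau$ on $A$ satisfying $\tau(ab)=\tau(ba)$ extends coefficientwise to this larger algebra. The extension is cyclic with the usual sign rule.

**Lemma 2.** *For every such $\tau$, we have $\tau(dq\,P^n)=0$ at each point $(x,t)$.*

*Proof.* Fix $i$, and write $y=y_i$ and $\theta=dy_i$. Commutativity gives $Y^2=0$ and $yY=Yy$. Differentiating these identities gives
$$PY=YP,\qquad Py-yP=Y\theta+\theta Y. \tag{5}$$

Set $S_a=\tau(yP^a\theta P^{n-a})$ for $0\le a\le n$. There are only $n$ variables $\eta$, so $P^{n+1}=0$. Applying $\partial/\partial\eta_i$ gives $\sum_aP^a\theta P^{n-a}=0$, and hence
$$\sum_{a=0}^nS_a=0. \tag{6}$$

Let $a+b=n-1$. By cyclicity and (5),
$$\begin{aligned}
S_a-S_{a+1}&=\tau\big((Py-yP)P^a\theta P^b\big)\\
&=\tau(Y\theta P^a\theta P^b)+\tau(\theta YP^a\theta P^b)\\
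&=\tau(Y\theta P^a\theta P^b)+\tau(Y\theta P^b\theta P^a).
\end{aligned}$$
In the last step we moved the initial $\theta$ cyclically past the even element $YP^a\theta P^b$, and then used $YP=PY$ and cyclicity again.

The result is symmetric in $a$ and $b$. So $S_a-S_{a+1}=S_{n-1-a}-S_{n-a}$, which says that $S_a+S_{n-a}$ is independent of $a$. By (6) it is zero. In particular,
$$\tau\big(d(y^2)P^n\big)=\tau(y\theta P^n)+\tau(\theta yP^n)=S_0+S_n=0.$$
Now sum over $i$. $\square$

Next we compute the Jacobian. Put $P_0=\sum_idx_i\,\eta_i$ and $\mathrm{vol}=P_0^n/n!$. Modulo $dt$,
$$P=P_0-t\sum_r\frac{e_r}{\alpha_r(x)^2}\,\kappa_r,\qquad\kappa_r=\alpha_r(dx)\,\alpha_r(\eta).$$
The even elements $P_0$ and $\kappa_r$ are central, and for $p\le n$,
$$\kappa_{a_1}\cdots\kappa_{a_p}\,\frac{P_0^{n-p}}{(n-p)!}=\Gamma(a_1,\dots,a_p)\,\mathrm{vol}.$$
To check this, choose orthonormal coordinates in which these $p$ roots involve only the first $p$ coordinates. It follows that $P^n/n!\equiv D\cdot\mathrm{vol}$ modulo $dt$, where
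$$D(x,t)=\sum_{p=0}^n\frac{(-t)^p}{p!}\sum_{a_1,\dots,a_p\in T}\frac{\Gamma(a_1,\dots,a_p)}{\alpha_{a_1}(x)^2\cdots\alpha_{a_p}(x)^2}\;e_{a_1}\cdots e_{a_p}. \tag{7}$$

**Proposition 3.** *In $A$ we have $\ e^{tR}=E\big[D\,e^{-t^2U}\big]$.*

*Proof.* Since $e^{-q}$ is central, (3) shows that $\tau(a)=\operatorname{av}(e^{-q}a)$ is a trace at each point. By Lemma 2 and $dP=0$,
$$d\operatorname{av}(e^{-q}P^n)=-\operatorname{av}(e^{-q}\,dq\,P^n)=0 .$$

The coefficient of $\eta_1\cdots\eta_n$ in $\operatorname{av}(e^{-q}P^n)$ is therefore a closed $n$-form in the $n+1$ variables $(x,t)$. Closedness says that
$$\partial_t\operatorname{av}(e^{-q}D)=\sum_i\partial_{x_i}\psi_i ,$$
where the $\psi_i$ are, up to constants, the remaining coefficients of the form. In each degree of $A$, the coordinates of $\psi_i$ lie in $e^{-(x,x)/2}\mathcal K[t]$. So the right side integrates to zero over every contour $V+\mathrm i\xi$.

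By (4), and because $R$ is $W$-invariant, $e^{-tR}\operatorname{av}E[De^{-t^2U}]$ is independent of $t$. At $t=0$ it equals $1$.

Finally, the function $x\mapsto De^{-t^2U}$ is $W$-equivariant. By (E2), its image under $E$ is already $W$-invariant, so $\operatorname{av}$ can be omitted. $\square$

### 3.3 Extracting coefficients

The next lemma is standard.

**Lemma 4.** *Let $u=a_1\cdots a_p$ be a product of reflections. If their roots are independent, then $\operatorname{codim}V^u=p$ and $\Gamma(a_1,\dots,a_p)=\Delta(u)$. Otherwise $\operatorname{codim}V^u<p$.*

*Proof.* Write $\alpha_i$ for the root of $a_i$. The element $u$ fixes the orthogonal complement of the span of the roots, which proves the last claim. Telescoping gives
$$(1-u)v=\sum_i(\alpha_i,v)\,\gamma_i,\qquad\gamma_i=a_1\cdots a_{i-1}\alpha_i\in\alpha_i+\operatorname{span}(\alpha_1,\dots,\alpha_{i-1}).$$
If the roots are independent, the $\gamma_i$ are obtained from them by a unitriangular change of basis. So the determinant of $1-u$ on their span is $\det\big((\alpha_i,\alpha_l)\big)\neq0$. $\square$

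*Proof of Theorem A.* Compare the coefficients of $t^me_{\mathcal O}$ in Proposition 3. The left side gives $|\mathcal O|/m!$.

On the right side, by (2) and (7), the word $e_{a_1}\cdots e_{a_p}e_{b_1}^2\cdots e_{b_l}^2$ occurs with coefficient
$$\frac{t^{p+2l}}{p!\,l!}\,\Gamma(\mathbf a)\,\omega(\mathbf a,\mathbf b).$$
If this word equals $e_{\mathcal O}$, then $a_1\cdots a_p=w$. By Lemma 4, $\Gamma(\mathbf a)$ equals $\Delta(w)$ when $p=k$ and vanishes otherwise. This proves (i).

Sum (i) over all full genus-$g$ orbits with product in $C$. The rational function to which $E$ is applied is now $W$-invariant. By (E3) we may replace $E$ by $E_\xi$, with $\xi$ in the positive chamber. Then (2) gives (ii).

For (iii), apply $e_r\mapsto r$ to each coefficient of $t$ in Proposition 3. Sum the coefficients of the elements of $C$, and use (E3). The series converges under the integral for every $t$, since each $\alpha_r^{-2}$ is bounded on the contour. $\square$

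## 4. Proof of Theorem B

For a basis $B=\{\beta_1,\dots,\beta_n\}$ of $V$, let $\beta_1^*,\dots,\beta_n^*$ be the dual basis, and put $f_B=1/(\beta_1\cdots\beta_n)$.

**Lemma 5.** *If $n\ge1$, then $Ef_B=0$.*

*Proof.* Put $\epsilon_i=\operatorname{sgn}\beta_i(\xi)$. By (1), $E_\xi f_B$ equals $(-\mathrm i)^n(2\pi)^{n/2}\Gamma(B)^{-1/2}\prod_i\epsilon_i$ times the Gaussian measure of the cone spanned by the $\epsilon_i\beta_i$. So $Ef_B$ is a constant multiple of the expectation of
$$\prod_{i=1}^n\big(\operatorname{sgn}\beta_i(\xi)+\operatorname{sgn}\beta_i^*(\xi')\big), \tag{8}$$
where $\xi$ and $\xi'$ are independent standard Gaussians.

Expand the product. Each term involves the $\beta_i$ for $i$ in a set $S$, and the $\beta_l^*$ for $l\notin S$. These two families are orthogonal. Projections of a Gaussian vector to orthogonal subspaces are independent, so the expectation of each term is unchanged if we set $\xi'=-\xi$.

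After this substitution, (8) vanishes almost surely. Otherwise we would have $\beta_i(\xi)\beta_i^*(\xi)<0$ for every $i$, whereas $\sum_i\beta_i(\xi)\beta_i^*(\xi)=|\xi|^2$. $\square$

For a flag $F$ with coordinates $z$, put $\operatorname{Res}_F\phi=\mathrm{CT}_F(z_1\cdots z_n\phi)$ and
$$K_F=z_1\cdots z_n\int_{\Sigma_n}\exp\Big(-\tfrac12\sum_i(1-\lambda_i^2)z_i^2\Big)d\lambda .$$
For homogeneous $f$, only one homogeneous component of $K_F$ contributes to $\operatorname{Res}_F(fK_F)$. This number does not depend on the signs of the coordinates.

**Proposition 6.** *Let $f$ be the reciprocal of a product of real linear forms that span $V$. Then*
$$Ef=(-1)^n\sum_F\operatorname{Res}_F(fK_F),$$
*and only flags of intersections of the polar hyperplanes contribute.*

*Proof.* The first two steps are standard facts about iterated residues; compare [BV].

**Step 1: partial fractions.** Suppose distinct forms in the denominator satisfy $\beta_0=\sum c_i\beta_i$, with all $c_i\ne0$. Multiply repeatedly by $1=\sum c_i\beta_i/\beta_0$, stopping in each term as soon as one of these $\beta_i$ disappears. The remaining forms still span $V$.

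By induction we may assume $f=\prod_{i=1}^n\beta_i^{-m_i}$, where $B=\{\beta_i\}$ is a basis and all $m_i\ge1$. These functions are the Taylor coefficients of $f_B(x-v)$ in the variables $\beta_i(v)$. So it suffices to treat $f_B(x-v)$, as a formal power series in $v$.

**Step 2: the residues.** The functional $\operatorname{Res}_F$ kills derivatives, and every Laurent monomial in the $\beta_i$ other than $f_B$ is a derivative. Extracting the coefficient of $f_B$ gives
$$\operatorname{Res}_F\big(f_B(x-v)K_F(x)\big)=K_F(v)\operatorname{Res}_Ff_B .$$

Let $z_{p(i)}$ be the first coordinate occurring in $\beta_i$. On a torus $|z_1|\gg\dots\gg|z_n|$, the form $d\log\beta_i$ is cohomologous to $d\log z_{p(i)}$. Hence $\operatorname{Res}_Ff_B=0$ unless $p$ is a permutation.

When $p$ is a permutation, we can renumber $B$ so that $L_i=\{\beta_{i+1}=\dots=\beta_n=0\}$ for all $i$. There are $n!$ such flags, which we call the flags of $B$. For each of them, choose signs so that $z_i$ has positive coefficient in $\beta_i$. Then $\operatorname{Res}_Ff_B=\Gamma(B)^{-1/2}$.

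It remains to prove that the two series
$$\Phi_B(v)=(-1)^n\Gamma(B)^{1/2}e^{|v|^2/2}\,E\big[f_B(x-v)\big],\qquad\Psi_B(v)=e^{|v|^2/2}\sum_{F\text{ flag of }B}K_F(v)$$
are equal.

**Step 3: a common recursion.** Put $\zeta_i=\beta_i^*(v)/|\beta_i^*|$ and $B_i=B\setminus\{\beta_i\}$. Let $v_i$ be the projection of $v$ to the span of $B_i$, so that $|v|^2=\zeta_i^2+|v_i|^2$. Let $\mathcal E$ be the Euler operator in $v$. We claim that both $X=\Phi$ and $X=\Psi$ satisfy
$$\mathcal EX_B(v)=\sum_{i=1}^n\zeta_i\,e^{\zeta_i^2/2}\,X_{B_i}(v_i). \tag{9}$$

For $\Phi$, property (E1) gives
$$\mathcal E\Big(e^{|v|^2/2}E[f_B(x-v)]\Big)=-e^{|v|^2/2}\,E\big[(v,x-v)f_B(x-v)\big].$$
Substitute $(v,x-v)=\sum_i\beta_i^*(v)\,\beta_i(x-v)$. Then (9) follows from (E2) and $|\beta_i^*|^2=\Gamma(B_i)/\Gamma(B)$.

For $\Psi$, the contribution of a flag to $\Psi_B(sv)$ is
$$z_1\cdots z_n\int_{s\ge\lambda_1\ge\dots\ge\lambda_n\ge0}e^{\frac12\sum\lambda_i^2z_i^2}\,d\lambda,$$
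where $z=z(v)$. Its derivative at $s=1$ is $z_1e^{z_1^2/2}$ times the corresponding expression in $z_2,\dots,z_n$. The flags with $L_1=\mathbb R\beta_i^*$ have $z_1=\zeta_i$ and correspond to the flags of $B_i$. This gives (9).

Both series equal $1$ when $n=0$. For $n\geq1$ both have constant term zero, by Lemma 5 in the case of $\Phi$. So (9) and induction give $\Phi_B=\Psi_B$. $\square$

*Proof of Theorem B.* Apply Proposition 6 to $f=\prod_{i=1}^{n+g}\beta_i^{-2}$. The relevant component of $z_1\cdots z_nK_F$ has degree $2n+2g$ and equals $(-1)^gQ_{g,n}(z_1^2,\dots,z_n^2)$. Now use (2).

For $g=0$ we have $Q_{0,n}=u_1\cdots u_n/n!$, and each of the $n!$ flags of the basis contributes $1/(n!\,\Gamma)$. $\square$

## 5. Proof of Theorem C

Now $V$ is Hermitian. Put $X=V^w$ and $d=\dim X=n-k$. We construct a homomorphism from the braid group to $\mathbb C$ and evaluate it in two ways.

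**Affine lifts.** Let $\mathbf r=(r_1,\dots,r_m)$ be a factorization of $w$ whose roots span $V$. A *lift* of $\mathbf r$ is a tuple of affine maps $v\mapsto r_iv+c_i$ with $c_i\in\mathbb C\alpha_{r_i}$. The lifts form an $m$-dimensional vector space $Z(\mathbf r)$.

The product of a lift is $v\mapsto wv+\pi(c)$, where $\pi(c)=\sum_ir_1\cdots r_{i-1}c_i$. The map $\pi:Z(\mathbf r)\to V$ is surjective, by the triangularity used in Lemma 4. Conjugating a lift by translation by $u$ adds $\delta u=((1-r_i)u)_i$ to it. The map $\delta$ is injective, and $\pi\delta=1-w$.

So $\delta X\subset\ker\pi$, which gives a case of Scott's inequality [Sc]:
$$m\ge2n-k,\qquad\text{with equality exactly when }\ker\pi=\delta X. \tag{10}$$

**The homomorphism.** Let $\mathcal O$ have genus zero. The theorem is trivial for $d=0$, so assume $d\ge1$.

A braid $\sigma$ acts on lifts by a linear map $Z(\mathbf r)\to Z(\sigma\mathbf r)$ satisfying $\pi\sigma=\pi$ and $\sigma\delta=\delta$. For each $\mathbf r\in\mathcal O$, choose a linear map $s_{\mathbf r}:X\to Z(\mathbf r)$ with $\pi s_{\mathbf r}=\mathrm{id}_X$. By (10), there is a unique $M(\sigma,\mathbf r)\in\operatorname{End}X$ with
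$$\sigma s_{\mathbf r}-s_{\sigma\mathbf r}=\delta\,M(\sigma,\mathbf r).$$
It satisfies $M(\sigma'\sigma,\mathbf r)=M(\sigma,\mathbf r)+M(\sigma',\sigma\mathbf r)$. Therefore
$$h(\sigma)=\sum_{\mathbf r\in\mathcal O}\operatorname{tr}M(\sigma,\mathbf r)$$
is a homomorphism to $(\mathbb C,+)$.

The full twist $\Theta$ is a product of $m(m-1)$ standard generators, and these generators are all conjugate. With $N=|W|$, it follows that
$$h(\Theta^N)=\binom m2\,h(\sigma_{m-1}^{2N}). \tag{11}$$

**The left side.** The full twist conjugates a tuple by its product. For $x\in X$, the $N$th power of $v\mapsto wv+x$ is translation by $Nx$. Hence $M(\Theta^N,\mathbf r)=N\cdot\mathrm{id}_X$, and $h(\Theta^N)=Nd\,|\mathcal O|$.

**The right side.** The braid $\sigma_{m-1}^{2N}$ fixes $\mathbf r$. It conjugates the last two entries of $s_{\mathbf r}(x)$ by the $N$th power of their product. Write this product as $v\mapsto pv+c$, where $p=r_{m-1}r_m$ and $c$ lies in the span of the last two roots.

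If $p\ne1$, that span is the image of $1-p$, whether the two roots are independent or parallel. The affine map then has a fixed point, so its $N$th power is the identity and $M=0$.

If $p=1$, write $\mathbf r=(\mathbf r',b,b^{-1})$. Let $V'$ be the span of the roots of $\mathbf r'$. Clearly $\dim V'\ge n-1$, and (10) applied to $\mathbf r'$ forces equality. So $\mathbf r'$ has genus zero in the group it generates.

Let $u$ be a unit normal to $V'$. It is fixed by every entry of $\mathbf r'$, so $u\in X$. Since $x\in V'+wc$, we have $(x,u)=(c,u)$.

Choose $\lambda$ so that $\lambda u-c\perp\alpha_b$. Conjugating the last two entries by translation by $Nc$ is the same as conjugating the whole lift by translation by $N\lambda u$. Since $c\in\mathbb C\alpha_b$, solving gives $\lambda=2(x,u)/|(\alpha_b,u)|^2$. Thus
$$\operatorname{tr}M(\sigma_{m-1}^{2N},\mathbf r)=\frac{2N}{\operatorname{dist}(\alpha_b,V')^2}.$$

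**Conclusion.** Equation (11) becomes
$$d\,|\mathcal O|=m(m-1)\sum_{(\mathbf r',b,b^{-1})\in\mathcal O}\frac1{\operatorname{dist}(\alpha_b,V')^2}.$$
For fixed $b$, the tuples $\mathbf r'$ form a union of Hurwitz orbits, and $V'$ is constant on each. Apply induction on $d$ to these orbits. Appending $\alpha_b$ to a basis of $V'$ multiplies its Gram determinant by $\operatorname{dist}(\alpha_b,V')^2$, and the theorem follows. $\square$

**Comparison with [DLM3].** For a parabolic quasi-Coxeter element of a well-generated group, the minimal full factorizations have genus zero and all reduced factorizations generate the same subgroup [DLM2]. Given these structural facts, a skeleton is a reduced factorization together with an ordered relative generating set. Summing Theorem C over orbits then gives the main formula of [DLM3].

Their normalization of roots introduces a factor $2/(1-\det b)$ for each $b$ in $\mathbf b$. This factor averages to $1$ over $b$ and $b^{-1}$, so the two sums agree.

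## 6. Examples

These checks are not used in the proofs.

**Hurwitz's formula.** Let $w\in S_N$ have cycle type $(\mu_1,\dots,\mu_\ell)$, so that $\Delta(w)=\prod\mu_i$. Genus-zero skeleta are trees, and each has weight $1/N$. The formulas of Dénes and Cayley give
$$\frac{|\mathrm{Sk}_0(w)|}{k!\,j!}=N^{\ell-2}\prod_i\frac{\mu_i^{\mu_i-1}}{(\mu_i-1)!}.$$
We recover $H_0(w)=m!\,N^{\ell-3}\prod_i\mu_i^{\mu_i}/(\mu_i-1)!$.

**Rank two, genus one.** Here $Q_{1,2}=u_1u_2(3u_1+5u_2)/24$.

In type $A_2$, every spanning triple of roots has weight $1/12$. The identity, a reflection and a rotation have $24$, $8$ and $9$ skeleta respectively. Theorem A gives $H_1=240$, $80$ and $27$. The direct counts are $3^5-3$, $3^4-1$ and $3^3$.

In type $B_2$, the element $-1$ is not parabolic quasi-Coxeter. It has $\Delta=4$ and eight skeleta of genus one, each of weight $1/8$. So $H_1(-1)=48$, which agrees with the direct count $4^3-2\cdot2^3$.

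**Type $H_3$, genus one.** For any $W$, sum Theorems A and B over the reflection subgroups of rank $n$. The number of factorizations of $1$ into $2n+2g$ reflections whose roots span $V$ is then
$$(2n+2g)!\sum_F\mathrm{CT}_F\Big[Q_{g,n}(z_1^2,\dots,z_n^2)\,\frac{\big(\sum_r\alpha_r^{-2}\big)^{n+g}}{(n+g)!}\Big].$$
Non-spanning lists contribute nothing, because their terms are residues of derivatives.

We have $Q_{1,3}=u_1u_2u_3(4u_1+7u_2+9u_3)/120$. In type $H_3$, the three monomials $u_1u_2u_3u_i$ have flag sums $413775/16$, $44175/16$ and $5775/16$. The formula gives $42\,342\,300$ factorizations of length $8$.

Independently, the character computation in [DLM1, §3] gives
$$\frac{15^8+18\cdot5^8+25\cdot3^8}{60}=42\,834\,765$$
factorizations in all. Of these, $15+15(2^7-2)+10(3^7-3)+6(5^7-5)=492\,465$ have rank at most two. The difference is again $42\,342\,300$.
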